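\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\FB}{\mathrm{FB}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\AUC}{\mathrm{AUC}}
\newcommand{\Vu}{\overline{V}}
\newcommand{\Vl}{\underline{V}}
\newcommand{\one}{\mathbf{1}}

\title{Robust Auction Design with Distributional Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller faces $n$ buyers with i.i.d.\ values and knows only that their distribution lies between two distributions $L$ and $U$ in the order of stochastic dominance. She chooses a dominant-strategy mechanism to optimize the worst-case regret or ratio relative to the first-best revenue. Exact solutions were known when $L$ and $U$ are point masses, that is, under support information, for one item and for identical units.

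We give an optimal mechanism and its performance in quasi-closed form for every lower bound $L$ and every regular upper bound $U$. The result holds for every position, matroid or polymatroid environment with log-concave marginal supply. The optimal mechanism combines a random reserve with \emph{partial ironing}: it pools a random lower part of each interval on which the worst-case virtual value is constant. Its guarantee equals that of a seller who is told the distribution.

We also show that neither hypothesis can be dropped. No saddle point exists for some position auctions with support information. None exists for one item and two buyers once a single upper bound on a sale probability is added to the support. In both cases the uninformed seller has a strictly worse guarantee than the informed one.
\end{abstract}

\section{Introduction}

Optimal auctions are well understood when the seller knows the distribution of values \citep{Myerson81}. She rarely does, and a large literature following \citet{Wilson87} looks for mechanisms that use only what she can be trusted to know. \citet{ABB23} solved this problem exactly for one item and $n$ i.i.d.\ buyers when she knows only an interval $[a,b]$ containing the values. Depending on $a/b$, she should run a second-price auction with a random reserve, a \emph{pooling auction} that holds a lottery when all bids are low, or a mixture of the two. \citet{A26} extended this solution to $k$ identical units.

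Sellers often know more than a range. Past sales show that a certain price is accepted at least so often, samples give a confidence bound on the whole demand curve, and a fitted model may be trusted up to some error. Each of these is a bound on the distribution in the sense of first-order stochastic dominance. Sellers also sell things other than identical units, such as advertising slots of different quality.

We therefore study a seller who knows that the distribution lies between a lower bound $L$ and an upper bound $U$, and whose feasible allocations form a polymatroid. We keep the objectives of \citet{ABB23}. What is the optimal mechanism in this model, and how far does the exact theory extend? Table~\ref{tab} places our answer among earlier results.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll|l}
Environment & Information & Solution\\ \hline\hline
one buyer & support & \citet{BS08}; \citet{EM10}\\
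one item & support, $a=0$ & \citet{ABB25}\\
one item & support & \citet{ABB23}\\
$k$ units & support & \citet{A26}\\ \hline
log-concave polymatroid & any $L$, regular $U$ & \textbf{Theorem~\ref{thm:main}}\\
arbitrary position auction & support & \textbf{Theorem~\ref{thm:neg}(a)}: saddle point can fail\\
one item & irregular $U$ & \textbf{Theorem~\ref{thm:neg}(b)}: saddle point can fail\\ \hline
\end{tabular}
\caption{The closest exact results, by environment and information.}\label{tab}
\end{table}

\subsection{Summary of Main Contributions}

\paragraph{Characterization of an optimal mechanism.}
Theorem~\ref{thm:main} gives a saddle point of the game between the seller and Nature for any number of buyers and for both objectives. The lower bound is arbitrary and may have atoms, gaps and any number of ironing intervals. The upper bound may be any regular distribution with finite mean, so values need not be bounded. Point masses $L$ and $U$ recover the minimax values in the main theorems of \citet{ABB23} and \citet{A26}. With any other bounds the result is, to our knowledge, new even for one item and two buyers.

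\paragraph{Partial ironing.}
General bounds call for mechanisms beyond the two known formats. The seller may use a reserve and several pools at the same time, with the pools in the middle of the range of values. Each pool starts at a value where $L$ constrains Nature and ends at a random threshold. The pooling auction and Myerson's ironing are both instances of this rule.

\paragraph{Methodology.}
With several pools, revenue is not separable across price levels. Starting each pool where $L$ binds gives a separable lower bound on revenue that is exact at the worst case. A convexity property of the environment then reduces Nature's problem to first-order conditions. Their solutions are two explicit functions that do not depend on $L$ or $U$.

\paragraph{Limits of the theory.}
It is natural to conjecture that a saddle point exists for all polymatroids and all bounds. Theorem~\ref{thm:neg} disproves this in each direction separately, against all dominant-strategy mechanisms. For one item, any number of \emph{lower} bounds on sale probabilities can be added to the support without losing the saddle point, but one \emph{upper} bound can destroy it.

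\subsection{Related Work}

\paragraph{Robust mechanism design.}
The closest papers are \citet{ABB25}, \citet{ABB23} and \citet{A26}. From the first two we take the first-best benchmark, the $\lambda$-regret, the pooling auction, the division into three regimes, and the idea of verifying Nature's best response one price level at a time. \citet{A26} treats identical units, with extensions to dependent values and to buyers who want several units. That paper also studies restricted classes of mechanisms, and shows that no single distribution need certify the value of the class of standard mechanisms. Our negative results concern the unrestricted class. \citet{BT22} and \citet{BCTYZ26} study worst-case revenue under limited statistical information, and the latter ask when dominant-strategy mechanisms match the guarantee of Bayesian ones.

\paragraph{Optimal mechanisms with partial information.}
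For one buyer, \citet{BS11} study a neighborhood of a model distribution, and \citet{AlBB23} study knowledge of the sale probability at one price. With several buyers, stochastic bounds have been used for worst-case \emph{revenue}. There Myerson's auction for the lower bound is the natural answer, by strong revenue monotonicity \citep{DHP16,GJZ21}. The first step of our verification is a form of this monotonicity. Under regret or the ratio the benchmark moves with the distribution, so the lower bound need not be the worst case.

\paragraph{Pooling in auctions.}
Ironing is due to \citet{Myerson81}, and revenue curves to \citet{BR89}. \citet{DHY15} analyze ironed auctions in position and matroid environments through the average supply to each rank. We describe an environment in the same way.

\section{Problem Formulation}\label{sec:model}

\paragraph{Seller's problem.}
Let $\rho$ be a nondecreasing submodular function on the subsets of $[n]$, with $\rho(\emptyset)=0<\rho([n])$. An allocation $x\in\mathbb R_+^n$ is feasible if $\sum_{i\in S}x_i\le\rho(S)$ for all $S$. Examples are $k$ units, with $\rho(S)=\min(|S|,k)$, matroids, and position auctions, with $\rho(S)=w_1+\dots+w_{|S|}$. Buyer $i$ has utility $v_ix_i-\pi_i$. A mechanism $m=(x,\pi)$ maps reports in $\mathbb R_+^n$ measurably to feasible expected allocations and expected payments. It must be dominant-strategy incentive compatible (DSIC) and ex post individually rational. Then $x_i$ is nondecreasing in $v_i$, and the largest admissible payments are
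\begin{equation}\label{eq:pay}
\pi_i(\mathbf v)=v_ix_i(\mathbf v)-\int_0^{v_i}x_i(t,\mathbf v_{-i})\,dt .
\end{equation}
We use these payments throughout, without loss.

Let $W(q)=\E\,\rho(S)$, where $S$ contains each buyer independently with probability $q$, and let $y=W'$. Thus $y(q)$ is the sum over $i$ of the expected marginal contribution of $i$ to a set that contains each rival with probability $q$. Equivalently,
\[
y(q)=n\sum_{j=0}^{n-1}w_{j+1}\binom{n-1}{j}q^j(1-q)^{n-1-j},
\]
where the \emph{marginal supply} $w_j$ is the expected contribution of the $j$th buyer in a uniformly random order. Since $w_1\ge\dots\ge w_n\ge0$ and $w_1>0$, the polynomial $y$ is positive on $[0,1)$. Either $y$ is constant or $y'<0$ on $(0,1)$. Let $\eta(q)=-qy'(q)/y(q)$, with $\eta(1)\in[0,\infty]$ defined as a limit.

\begin{assumption}\label{as:env}
On $(0,1)$, $\eta$ is nondecreasing and $y^{-1/2}$ is convex.
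\end{assumption}

\begin{proposition}\label{prop:lc}
Assumption~\ref{as:env} holds if $w_j^2\ge w_{j-1}w_{j+1}$ for $1<j<n$.
\end{proposition}

The proof is in Appendix~\ref{app:model}. The proposition covers identical units and any number of slots with geometrically or linearly decreasing quality. It also covers every position auction with two slots and every polymatroid with two buyers.

\paragraph{Admissible distributions.}
For a distribution $F$ on $\mathbb R_+$, let $q_F(v)$ be the probability of a value at least $v$. For $q\in(0,1]$ let $v_F(q)=\max\{v:q_F(v)\ge q\}$. The \emph{revenue curve} is $R_F(q)=qv_F(q)$, with $R_F(0)=0$. It is upper semicontinuous when $F$ has finite mean. We call $F$ \emph{regular} if $R_F$ is concave. Values are i.i.d.\ with a marginal in
\[
\cF=\{F:q_L\le q_F\le q_U\}=\{F:R_L\le R_F\le R_U\},
\]
where $q_L\le q_U$ and $U$ has a finite positive mean.

\begin{assumption}\label{as:U}
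$U$ is regular.
\end{assumption}

Support information is the case $L=\delta_a$, $U=\delta_b$. Keeping $U=\delta_b$ and varying $L$ adds any lower bounds on sale probabilities, such as a one-sided confidence band. An $\infty$-Wasserstein ball around a regular distribution $F_0$ also fits, because its upper bound has the concave revenue curve $R_{F_0}(q)+\varepsilon q$.

\paragraph{Seller's objective.}
Let $\Rev(m,F)$ be the expected revenue. By the greedy theorem \citep{Edmonds70}, the first-best revenue $\E\max_x\sum_iv_ix_i$ is
\[
\FB(F)=\int_0^\infty W(q_F(v))\,dv=\int_0^1\frac{R_F(q)}{q}\,y(q)\,dq .
\]
For $\lambda>0$, the $\lambda$-regret is $\Reg_\lambda(m,F)=\lambda\FB(F)-\Rev(m,F)$. The case $\lambda=1$ is the regret, and the ratio $\Rev/\FB$ is obtained by varying $\lambda$ (Corollary~\ref{cor:ratio}).

We use two standard facts \citep{Myerson81,BR89,MS10}, combined with the greedy theorem. Write $v_i=v_F(Q_i)$ with $Q_i$ i.i.d.\ uniform on $(0,1)$.
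\begin{itemize}
\item[(M1)] Let $\bar R_F$ be the least concave nondecreasing majorant of $R_F$. The optimal revenue of a seller who knows $F$ is $\OPT(F)=\int_0^1\bar R_F'\,y\,dq$. This holds over DSIC mechanisms and also over Bayesian incentive compatible, interim individually rational ones.
\item[(M2)] If $R_F$ is absolutely continuous, then $\Rev(m,F)$ equals the virtual surplus $\E\sum_iR_F'(Q_i)x_i$ minus the sum of the buyers' expected utilities at the lowest value $v_F(1)$.
\end{itemize}
The guarantees of the uninformed and the informed seller are
\[
\Vu=\inf_m\sup_{F\in\cF}\Reg_\lambda(m,F)\quad\ge\quad\Vl=\sup_{F\in\cF}\,[\lambda\FB(F)-\OPT(F)].
\]
A pair $(m^*,F^*)$ is a \emph{saddle point} if $\Reg_\lambda(m^*,F)\le\Reg_\lambda(m^*,F^*)\le\Reg_\lambda(m,F^*)$ for all $m$ and all $F\in\cF$. In that case $m^*$ is optimal and $\Vu=\Vl$.

\section{Optimal Mechanisms over the Class of All DSIC Mechanisms}\label{sec:main}

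Assumptions~\ref{as:env} and~\ref{as:U} are in force in this section. We first define the auctions, the threshold functions and the regimes.

\begin{definition}[auctions with pools]
Let $r\ge0$, and let $\cP$ be a countable family of disjoint intervals $[l,\tau)\subset[r,\infty)$, called \emph{pools}. The auction $\AUC(r,\cP)$ rejects bids below $r$ and rounds each bid in a pool down to the pool's lower end. It ranks the remaining buyers by rounded bid, breaking ties uniformly at random. Each buyer receives her marginal contribution under $\rho$ to the set of buyers ranked above her, and pays according to \eqref{eq:pay}.
\end{definition}

This auction is DSIC, because submodularity makes the allocation monotone. For one item, $\AUC(r,\emptyset)$ is the second-price auction with reserve $r$, and $\AUC(a,\{[a,\tau)\})$ is the pooling auction.

\begin{definition}[threshold functions]
For $0<q<p\le1$, let
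\[
\Phi_p(q)=\frac{\lambda}{y(q)}\int_q^p\frac{y(t)}{t}\,dt,
\qquad
\Psi_p(q)=\lambda\,\frac{\int_q^p(p-t)\,y(t)\,t^{-1}\,dt}{\int_q^p(p-t)\,(-y'(t))\,dt}.
\]
Set $\Phi_p(p)=0$ and $\Psi_p(p)=\lambda/\eta(p)$ for $p>0$, and $\Phi_p(0)=\Psi_p(0)=\infty$. If $y$ is constant, $\Psi\equiv\infty$.
\end{definition}

Both functions are nonincreasing in $q$ (Lemma~\ref{lem:ode}). The first will govern reserves and the second the upper ends of pools.

\begin{definition}[information regimes]
Let $r_L=\max R_L$, and let $p_0$ be the smallest maximizer of $R_L$. Put
\[
s_0=\min\{q:R_U(q)\ge r_L\},\qquad e(s)=\max\{q:R_U(q)\ge R_U(s)\}.
\]
Information is \emph{low} if $\Phi_{e(s_0)}(s_0)\ge1$, \emph{moderate} if $\Phi_{e(s_0)}(s_0)<1\le\Psi_{p_0}(s_0)$, and \emph{high} otherwise.
\end{definition}

The next proposition supplies the remaining parameters. Each part is a one-dimensional search, carried out in Appendix~\ref{app:main}.

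\begin{proposition}\label{prop:param}
\emph{(i)} With low information, there is $s\ge s_0$, $s>0$, such that $R_U$ is nondecreasing on $[0,s]$ and $\Phi_{e(s)}(s)=1$.

\emph{(ii)} With high information, there are a line $\ell\ge R_L$ of positive slope and points $0<s\le p^-\le p^+\le p_0$ with the following properties: $\ell=R_L$ at $p^-$ and $p^+$; $\ell\ge R_U$ on $[0,s]$, with equality at $s$; and $\Psi_{p^+}(s)\le1\le\Psi_{p^-}(s)$.
\end{proposition}

\paragraph{The worst-case distribution.}
Let $C$ be the least concave majorant of $R_L$. An \emph{ironing interval} is a maximal open interval on which $C>R_L$. The function $C$ is affine on it. Define $\Lambda$ and $\bar p$ as follows.
\begin{itemize}
\item Low: take $s$ from (i), $\bar p=e(s)$, and $\Lambda\equiv R_U(s)$.
\item Moderate: take $s=s_0$, $p^-=p_0$, $p^+=\bar p=e(s_0)$, and $\Lambda\equiv r_L$.
\item High: take $\ell,s,p^\pm$ from (ii) and $\bar p=e(s_0)$. Let $\Lambda$ equal $\ell$ on $[0,p^+]$, $C$ on $[p^+,p_0]$, and $r_L$ on $[p_0,1]$.
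\end{itemize}
In each case $\Lambda$ is concave, nondecreasing and at least $R_L$. Hence
\[
R^*=\min(R_U,\Lambda)
\]
is the revenue curve of a regular distribution $F^*\in\cF$. We write $v^*$ and $q^*$ for $v_{F^*}$ and $q_{F^*}$. Since $R_U$ is concave, we have $R_U\ge C$, and
\begin{equation}\label{eq:shape}
R^*=\Lambda\ \text{ on }[s,\bar p],\qquad R^*=R_U\ \text{ on }[0,s]\cup(\bar p,1].
\end{equation}

\paragraph{The random thresholds.}
To \emph{draw $Q$ from $\Gamma$ on $[p',p]$} means that $\Pr(Q\ge q)=\Gamma(q)$ for $q\in(p',p]$, with the remaining mass at $p'$.

With moderate or high information we also need a pair of thresholds. Let $\Gamma$ be $\Phi_{p^+}$ in the moderate regime and $\Psi_{p^+}$ in the high regime. Choose $\theta\in[0,1]$ with
\begin{equation}\label{eq:theta}
\theta\,\Gamma(s)+(1-\theta)\Psi_{p^-}(s)=1 .
\end{equation}
The law $\mathcal D$ of a pair $(Q_1,Q_2)$ has two parts.
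\begin{itemize}
\item Pairs $(q,q)$ have mass $\Gamma(p^+)$ at $q=p^+$, density $-\Gamma'(q)$ on $(p^-,p^+)$, and density $-\theta\,\Gamma'(q)$ on $(s,p^-)$.
\item Pairs $(p^-,q)$ have mass $(1-\theta)(\Psi_{p^-}(p^-)-\Gamma(p^-))$ at $q=p^-$, and density $-(1-\theta)\Psi_{p^-}'(q)$ on $(s,p^-)$.
\end{itemize}
If $y$ is constant, take $\theta=1$ and give the pair $(p^-,p^-)$ the leftover mass $1-\Gamma(s)$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let Assumptions~\ref{as:env} and~\ref{as:U} hold, and let $\lambda>0$ and $L$ be arbitrary. Then $(m^*,F^*)$ is a saddle point, where $m^*$ runs the following random auction.
\begin{itemize}
\item \emph{Low information.} Draw $Q$ from $\Phi_{\bar p}$ on $[s,\bar p]$. Use the reserve $v^*(Q)$ and no pools.
\item \emph{Moderate information.} Draw $(Q_1,Q_2)\sim\mathcal D$. Use the reserve $v^*(Q_1)$ and the pool $[v^*(Q_1),v^*(Q_2))$.
\item \emph{High information.} Make the following draws independently.
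\begin{itemize}
\item Draw $Q$ from $\Phi_{\bar p}$ on $[p_0,\bar p]$, and use the reserve $v^*(Q)$.
\item For each ironing interval $I=(p',p)\subset(p^+,p_0)$, draw $Q_I$ from $\Psi_p$ on $[p',p]$, and use the pool $[v^*(p),v^*(Q_I))$.
\item Draw $(Q_1,Q_2)\sim\mathcal D$, and use the pools $[v^*(p^+),v^*(Q_1))$ and $[v^*(Q_1),v^*(Q_2))$.
\end{itemize}
\end{itemize}
Empty pools are ignored. The minimax $\lambda$-regret is
\begin{equation}\label{eq:value}
\Vu=\Vl=\int_0^1\Big(\lambda\,\frac{R^*(q)}{q}-\max\{(R^*)'(q),0\}\Big)\,y(q)\,dq .
\end{equation}
\end{theorem}

\subsection{Proof of the Main Theorem}

We first compute the revenue of an auction with pools. We then record two properties of the environment and verify the two saddle inequalities.

\subsubsection{A Unifying Class of Mechanisms}

Let $M(p,q)$ be the average of $y$ between $q$ and $p$, with $M(q,q)=y(q)$, and put
\[
K(p,q)=W(q)-qM(p,q)=W(p)-pM(p,q),\qquad T(q)=K(q,q)=W(q)-qy(q).
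\]
The polynomial $K$ is nondecreasing in each argument, because $M$ is nonincreasing. The next formula uses neither assumption.

\begin{proposition}\label{prop:rev}
For every $F$ with finite mean,
\[
\Rev(\AUC(r,\cP),F)=rW(q_F(r))+\sum_{[l,\tau)\in\cP}(\tau-l)\,K(q_F(l),q_F(\tau))+\int_{[r,\infty)\setminus\bigcup\cP}T(q_F(v))\,dv .
\]
\end{proposition}

\begin{proof}
Let $X(t)=\sum_i\E\,x_i(t,\mathbf v_{-i})$ and $Z(t)=\sum_i\E[x_i(\mathbf v)\one\{v_i\ge t\}]$. By \eqref{eq:pay}, revenue equals $\int_0^\infty(Z(t)-q_F(t)X(t))\,dt$. There are three cases.

If $t<r$, then $X(t)=0$ and $Z(t)=W(q_F(r))$.

If $t\ge r$ is in no pool, the buyers with values at least $t$ are ranked first, so $Z(t)=W(q_F(t))$. Also $X(t)=y(q_F(t))$ unless $t$ is an atom of $F$.

Finally let $t\in[l,\tau)\in\cP$, and write $p=q_F(l)$ and $q=q_F(\tau)$. Break ties by i.i.d.\ uniform labels. A buyer in the pool with label $\omega$ is preceded by each rival independently with probability $q+\omega(p-q)$. Hence $X(t)=M(p,q)$ and $Z(t)=W(q)+(q_F(t)-q)M(p,q)$. The integrand is therefore $K(p,q)$.
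\end{proof}

We have $T'/y=\eta$. Define likewise $\kappa_p(q)=\partial_qK(p,q)/y(q)$. Direct differentiation gives
\begin{equation}\label{eq:kappa}
\kappa_p(q)=\frac{p}{p-q}\Big(1-\frac{M(p,q)}{y(q)}\Big)\qquad(q\ne p).
\end{equation}
The following two lemmas are proved in Appendix~\ref{app:main}.

\begin{lemma}\label{lem:convex}
For every $p\in(0,1]$, the function $\kappa_p$ is nondecreasing on $(0,1)$.
\end{lemma}

\begin{lemma}\label{lem:ode}
The functions $\Phi_p(q)$ and $\Psi_p(q)$ are nonincreasing in $q$ and at most $\lambda/\eta(q)$, and $\Psi_p(q)\ge\lambda/\eta(p)$. As maps into $[0,\infty]$, both are jointly continuous on $\{0\le q\le p\le1\}$, except for $\Phi$ at the origin. For $0<q<p$,
\begin{equation}\label{eq:ode}
\eta\,\Phi_p-q\,\Phi_p'=\lambda,\qquad\qquad \eta\,\Psi_p-\frac{q(p-q)}{p}\,\kappa_p\,\Psi_p'=\lambda ,
\end{equation}
where the second identity requires $y$ to be nonconstant.
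\end{lemma}

\subsubsection{Verification of a Saddle Point}

\paragraph{The mechanism is well defined.}
By Lemma~\ref{lem:ode}, all densities in $\mathcal D$ are nonnegative, and $\Gamma(p^-)\le\lambda/\eta(p^-)=\Psi_{p^-}(p^-)$. The total mass of $\mathcal D$ is the left side of \eqref{eq:theta}, which is one. The bound $\Phi,\Psi\le\lambda/\eta$, together with \eqref{eq:theta} or $\Phi_{\bar p}(s)=1$, gives
\begin{equation}\label{eq:top}
\eta(s)\le\lambda .
\end{equation}
In the high regime, $\lambda/\eta(p^+)\le\Psi_{p^+}(s)\le1$, so
\begin{equation}\label{eq:bottom}
\eta\ge\lambda\quad\text{on }[p^+,1].
\end{equation}
Thus $\Phi$ and $\Psi$ are at most one there, and the other draws are valid too. The pools are disjoint and lie above the reserve.

\paragraph{Seller's saddle.}
Fix a realization of the draws. The reserve corresponds to a quantile that maximizes the concave function $R^*$, and each pool corresponds to an interval on which $R^*$ is affine. Under $F^*$, the auction therefore ranks buyers by virtual value $(R^*)'$. Almost surely it accepts all positive virtual values and rejects all negative ones. By the greedy theorem its virtual surplus is $\int_0^1\max\{(R^*)',0\}\,y\,dq$. The reserve is at least $v^*(1)$, so the lowest type has zero utility. By (M1) and (M2), the auction earns $\OPT(F^*)$. This proves the seller's inequality and identifies $\Reg_\lambda(m^*,F^*)$ with the integral in \eqref{eq:value}.

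\paragraph{Nature's saddle, step 1: a separable bound.}
Call a quantile $p$ \emph{tight} if $R^*(p)=R_L(p)$. For a tight $p$ and every $F\in\cF$,
\begin{equation}\label{eq:tight}
q_F(v^*(p))\ge p .
\end{equation}
The points $p_0$ and $p^-$ are tight in the moderate and high regimes. In the high regime, so are $p^+$ and all $p\in[p^+,p_0]$ outside the ironing intervals. Inspection of $m^*$ now shows two facts. First, every nonempty pool starts at $v^*(p)$ for a tight $p$. Second, every atom in the law of the reserve, or of the upper end of a nonempty pool, is at $v^*(p)$ for a tight $p$. The rest of these laws is absolutely continuous.

Apply Proposition~\ref{prop:rev} to each realization, and replace $q_F(v^*(p))$ by $p$ in these two kinds of places. By \eqref{eq:tight} and the monotonicity of $W$ and $K$, this cannot increase the revenue.

For $F=F^*$ the replacement changes nothing. Indeed, since $R^*$ is concave, $v^*$ is constant on an initial interval, possibly empty, and strictly decreasing afterwards. So $q^*(v^*(p))=p$ unless $v^*$ is constant immediately to the right of $p$. This cannot happen at the ends of a nonempty pool, which lie on an affine piece of $R^*$ with positive intercept. Nor can it happen at $p_0$, where $R^*$ attains its positive maximum.

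Let $G(v)$ be the probability that $v$ is at least the reserve and in no pool. Let $\gamma_0$ be the density of the continuous part of the reserve. Let $\gamma_p$ be the density of the continuous part of the upper end of the pool that starts at $v^*(p)$. Taking expectations over the draws, we obtain a constant $A$ such that
\begin{equation}\label{eq:sep}
\Reg_\lambda(m^*,F)\le A+\int_0^\infty H_v(q_F(v))\,dv\qquad(F\in\cF),
\end{equation}
with equality at $F^*$, where
\[
H_v(q)=\lambda W(q)-G(v)T(q)-v\gamma_0(v)W(q)-\sum_p(v-v^*(p))\,\gamma_p(v)\,K(p,q).
\]
At most two of the densities are nonzero at any $v$.

\paragraph{Nature's saddle, step 2: pointwise maximization.}
We show that $H_v(q_F(v))\le H_v(q^*(v))$ for every $F\in\cF$ and almost every $v$. The function
\begin{equation}\label{eq:Hprime}
\frac{H_v'(q)}{y(q)}=\lambda-G(v)\eta(q)-v\gamma_0(v)-\sum_p(v-v^*(p))\,\gamma_p(v)\,\kappa_p(q)
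\end{equation}
is nonincreasing in $q$, by Assumption~\ref{as:env} and Lemma~\ref{lem:convex}. Hence any stationary point of $H_v$ in $(0,1)$ is a global maximum on $[0,1]$.

Call a \emph{block} each open interval of quantiles on which a threshold was given a density. In the low regime the only block is $(s,\bar p)$. In the other two, $(s,p^-)$ and $(p^-,p^+)$ are blocks. The high regime also has the blocks $I$ and $(p_0,\bar p)$. Apart from countably many values, there are four cases.

\emph{Case 1: $v<v^*(\bar p)$.} Here $H_v=\lambda W$ is increasing, and $q^*(v)=q_U(v)\ge q_F(v)$ by \eqref{eq:shape}.

\emph{Case 2: $v>v^*(s)$.} Here $H_v'=(\lambda-\eta)y$, which is nonnegative on $[0,s]$ by \eqref{eq:top}. By \eqref{eq:shape}, $q_F(v)\le q_U(v)=q^*(v)\le s$.

\emph{Case 3: $v=v^*(p)$ for a tight $p\in(p^+,p_0)$ in the high regime.} We may exclude the endpoints of ironing intervals and the top value of $F^*$. Then $v$ is never pooled, $q^*(v)=p$, and $H_v'=(\lambda-\eta)y$. This is nonpositive on $[p,1]$ by \eqref{eq:bottom}, and $q_F(v)\ge p$ by \eqref{eq:tight}.

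\emph{Case 4: $v=v^*(q)$ for $q$ in a block.} On the block, $R^*(q)=\phi q+c$ for constants $\phi$ and $c$. If $c=0$, the block gives a single value, which we ignore. Otherwise $v=\phi+c/q$ and $dq/dv=-q^2/c$. Reserves have a density only on blocks with $\phi=0$. A pool with a density on the block starts at a point $p$ on the same line. For these two kinds of threshold we have, respectively,
\[
v\,\frac{dq}{dv}=-q,\qquad\qquad (v-v^*(p))\,\frac{dq}{dv}=-\frac{q(p-q)}{p}.
\]
On every block other than $(s,p^-)$, the probability $G(v)$ is a single function $\Phi_{\bar p}(q)$ or $\Psi_p(q)$, and the only density is its derivative in $v$. Substituting in \eqref{eq:Hprime} and using \eqref{eq:ode} gives $H_v'(q)=0$. On $(s,p^-)$, adding the masses of $\mathcal D$ gives
\[
G(v)=\theta\,\Gamma(q)+(1-\theta)\Psi_{p^-}(q),
\]
and the two densities carry the same weights $\theta$ and $1-\theta$. The corresponding combination of the identities \eqref{eq:ode} again gives $H_v'(q)=0$. If $y$ is constant, then $\eta=0$, the value of $G$ is irrelevant, and the first identity suffices. So $q=q^*(v)$ maximizes $H_v$.

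Together with \eqref{eq:sep}, the four cases give $\Reg_\lambda(m^*,F)\le\Reg_\lambda(m^*,F^*)$. This proves Theorem~\ref{thm:main}. \qed

\subsection{Structure of Optimal Mechanisms}

The worst case follows $U$ at the highest values and then moves along a line of constant virtual value. With high information, it next follows the ironed revenue curve of $L$. It ends with an equal-revenue piece, cut off by $U$ if necessary. Myerson's auction for $L$ would pool an ironing interval $(p',p)$ entirely. On the ironing intervals in $(p^+,p_0)$, the robust seller does so with probability $1-\Psi_p(p')$ and otherwise pools only a lower part. Since $\Psi$ is proportional to $\lambda$, the weight on the benchmark determines how much of the ironing she undoes.

\begin{example}
Take one item, two buyers, $\lambda=1$ and values in $[0,1]$. With no further information the minimax regret is about $0.324$. Suppose the seller also knows that the price $3/4$ is accepted with probability at least $3/4$. Then $\eta(q)=q/(1-q)$ and $s_0=9/16$, so $\Phi$ and $\Psi$ are at most $7/9$ at $s_0$ and information is high. We have $p^\pm=p_0=3/4$, and $\Psi_{3/4}(s)=1$ gives $s\approx0.394$. The reserve is $3/4$ with probability about $0.849$, and otherwise lies in $[9/16,3/4)$. Independently, with probability $2/3$ the seller pools $[3/4,\tau)$ for a random $\tau$. The minimax regret falls to about $0.162$.
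\end{example}

\begin{corollary}[Ratio]\label{cor:ratio}
If $L\ne\delta_0$, the maximin ratio is $\lambda^*=\inf_{F\in\cF}\OPT(F)/\FB(F)$. It is the unique zero of \eqref{eq:value} as a function of $\lambda$, and it is attained by $m^*$ with $\lambda=\lambda^*$.
\end{corollary}

\begin{proof}
On $\cF$ we have $0<\FB(L)\le\FB(F)\le\FB(U)<\infty$ and $\OPT(F)\ge\OPT(L)>0$. Hence $\lambda^*>0$, and $\Vl$ has the sign of $\lambda-\lambda^*$. At $\lambda^*$ the theorem gives $\Rev(m^*,F)\ge\lambda^*\FB(F)$ for all $F\in\cF$. No mechanism does better, since $\Rev\le\OPT$.
\end{proof}

The saddle point remains one if Nature is restricted to any subclass of $\cF$ that contains $F^*$. In particular, learning that the distribution is regular does not improve the guarantee.

\subsection{Remark on Support Information}

Let $L=\delta_a$ and $U=\delta_b$ with $a<b$. Define
\begin{equation}\label{eq:g}
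g(t)=\lambda t\int_t^1\frac{y(q)}{q}\,dq-(1-\lambda)W(t),
\end{equation}
which is $\lambda\FB-\OPT$ for the revenue curve $\min(q,t)$. Let $k_l$ and $k_h$ be the largest points of $(0,1]$ with $\Phi_1(k_l)\ge1$ and $\Psi_1(k_h)\ge1$.

\begin{corollary}\label{cor:supp}
Under Assumption~\ref{as:env}, $k_l\le k_h$, and the minimax $\lambda$-regret is
\[
\begin{cases}
b\,g(k_l)&\text{if }a/b\le k_l,\\
b\,g(a/b)&\text{if }k_l<a/b\le k_h,\\
(b-\phi)\,g(k_h)+\phi\,g(1),\quad\phi=\frac{a-k_hb}{1-k_h},&\text{if }a/b>k_h.
\end{cases}
\]
It is attained, respectively, by a random reserve, by a mixture of random reserves and random pools $[a,\tau)$, and by a random pool $[a,\tau)$ with reserve $a$.
\end{corollary}

\begin{proof}
The quantity $\lambda/\Phi_1(q)$ is at least the average of $\eta$ on $[q,1]$ with weight $y(t)/t$. The quantity $\lambda/\Psi_1(q)$ is its average with weight $(1-t)y(t)/t$, which is no larger because $\eta$ is nondecreasing. So $\Phi_1\le\Psi_1$. Next, $s_0=a/b$ and $\bar p=1$, and $p_0=1$ if $a>0$. In the three regimes, $R^*$ equals $b\min(q,k_l)$, $b\min(q,a/b)$ and $(b-\phi)\min(q,k_h)+\phi q$. Now apply \eqref{eq:value}.
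\end{proof}

For $y(q)=n(1-q)^{n-1}$, the cutoffs are those of \citet{ABB23}. In the moderate regime our mechanism mixes the two formats at every threshold, whereas theirs switches between them. The value is the same.

\section{Failure of the Saddle Point beyond the Assumptions}\label{sec:neg}

The next theorem shows that Theorem~\ref{thm:main} becomes false if either assumption is removed. No other choice of mechanism or of worst-case distribution repairs it.

\begin{theorem}\label{thm:neg}
In each of the following cases $\Vu>\Vl$, so there is no saddle point.
\begin{itemize}
\item[(a)] A suitable position auction with $\lambda=1$, $L=\delta_a$ and $U=\delta_1$, for every $a<1$ sufficiently close to one.
\item[(b)] One item and two buyers, with $\lambda=1$, $L=\delta_0$ and $U=(1-\varepsilon)\delta_1+\varepsilon\delta_b$, for every sufficiently small $\varepsilon>0$ and a suitable $b=b(\varepsilon)$.
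\end{itemize}
There is also a position auction with support information whose maximin ratio is strictly below $\inf_F\OPT(F)/\FB(F)$.
\end{theorem}

In (a), one large slot is followed by many small ones. The informed seller then has a continuum of worst cases. A mechanism that is optimal against all of them must allocate efficiently on an interval of values, and Nature exploits this.

In (b), the seller knows that values lie in $[0,b]$ and exceed $1$ with probability at most $\varepsilon$. The worst case has an atom at $1$, followed by a gap. Two buyers at the atom cannot both win, so a buyer whose rival bids $1$ must often face a price above the gap. Nature gains by enlarging the atom and simultaneously moving the high values just below those prices. The proofs are in Appendix~\ref{app:neg}.

\section{Extensions and Conclusion}

We have solved the robust auction problem for an arbitrary stochastic lower bound and a regular upper bound, in all polymatroid environments that satisfy Assumption~\ref{as:env}. The optimal mechanism uses a random reserve and partial ironing. If $U$ is irregular, one can apply the theorem with the least concave majorant of $R_U$. The resulting guarantee is valid for the original class, and it is optimal whenever the resulting $F^*$ belongs to that class.

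Several questions remain open. We have shown that the assumptions cannot be removed, but not that they are necessary instance by instance. In the examples of Theorem~\ref{thm:neg} we do not know the minimax value. The second-best benchmark raised by \citet{ABB23} is also outside our results.

\appendix

\section{Proofs for Section~\ref{sec:model}}\label{app:model}

\begin{proof}[Proof of Proposition~\ref{prop:lc}]
The case $n=1$ is trivial. For $n\ge2$, let $J$ be binomial with parameters $n-2$ and $q$. Put $A_1=\E\,w_{J+1}$, $A_2=\E\,w_{J+2}$ and $d=1-A_2/A_1\in[0,1]$. Then $y=n((1-q)A_1+qA_2)$ and $y'=n(n-1)(A_2-A_1)$, so
\[
-\frac{y'}{y}=\frac{(n-1)\,d}{1-qd}.
\]
The ratio $A_2/A_1$ is the mean of the nonincreasing sequence $w_{j+2}/w_{j+1}$ under weights proportional to $w_{j+1}\binom{n-2}{j}(q/(1-q))^j$. These weights increase with $q$ in the likelihood-ratio order, so $d$ is nondecreasing. Hence $-y'/y$ is nonnegative and nondecreasing. It follows that $\eta$ is nondecreasing and that $y^{-1/2}=\exp(-\frac12\log y)$ is convex.
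\end{proof}

\section{Proofs for Section~\ref{sec:main}}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:convex}]
The function $\kappa_p$ is smooth on $(0,1)$, so it suffices to consider $q\ne p$. Put $d=p-q$, $h=-y'(q)/y(q)$ and $z=M(p,q)/y(q)$. Then $\partial_qz=(z-1)/d+zh$, and \eqref{eq:kappa} gives
\[
\kappa_p'(q)=\frac{2p}{d^2}\Big[1-z\Big(1+\frac{hd}{2}\Big)\Big].
\]
This is nonnegative if $1+hd/2\le0$. Otherwise $1+h(t-q)/2$ is positive for all $t$ between $q$ and $p$. The convex function $y^{-1/2}$ lies above its tangent at $q$, so for such $t$,
\[
y(t)\le y(q)\big(1+h(t-q)/2\big)^{-2}.
\]
Averaging over $t$ gives $z\le(1+hd/2)^{-1}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ode}]
Since $-y'=\eta y/t$,
\[
y(q)\ge\int_q^p\eta(t)\,\frac{y(t)}{t}\,dt\ge\eta(q)\int_q^p\frac{y(t)}{t}\,dt ,
\]
which gives $\Phi_p\le\lambda/\eta$. Differentiating $y\Phi_p$ gives the first identity in \eqref{eq:ode}, and therefore $\Phi_p'\le0$. Continuity at the diagonal follows from $\Phi_p(q)\le\lambda\log(p/q)$.

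The claims about $\Psi$ are trivial if $y$ is constant, so assume it is not. Then $\lambda/\Psi_p(q)$ is the average of $\eta$ on $[q,p]$ with weight $(p-t)y(t)/t$. Hence $\lambda/\eta(p)\le\Psi_p(q)\le\lambda/\eta(q)$. This also gives continuity at the diagonal, including the origin, where $\eta(0)=0$. By integration by parts and \eqref{eq:kappa}, the denominator of $\Psi_p$ is
\[
\Delta(q)=(p-q)\big(y(q)-M(p,q)\big)=\frac{(p-q)^2}{p}\,\kappa_p(q)\,y(q)>0.
\]
We have $\Delta'=(p-q)y'$ and $(\Delta\Psi_p)'=-\lambda(p-q)y/q$. Multiplying the last equation by $-q/((p-q)y)$ gives the second identity in \eqref{eq:ode}, and therefore $\Psi_p'\le0$.

Finally, since $y(0)>0$, both numerators diverge as $q\downarrow0$ with $p$ bounded away from zero. The denominators stay bounded, which gives continuity at $q=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:param}]
(i) Let $\bar s>0$ be the largest maximizer of $R_U$. The function $R_U$ is continuous and concave, so it is nondecreasing on $[0,\bar s]$, and $e$ is continuous there with $e\ge\bar s$. The continuous function $s\mapsto\Phi_{e(s)}(s)$ is at least one at $s_0$ and zero at $\bar s$. It therefore equals one at some $s\in[s_0,\bar s]$. This $s$ is positive because $\Phi_p(0)=\infty$.

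(ii) For $\phi\ge0$, let $c(\phi)=\max_q(R_L(q)-\phi q)$. Let $p^-(\phi)\le p^+(\phi)$ be the smallest and largest maximizers. Put
\[
\ell_\phi(q)=\phi q+c(\phi),\qquad s(\phi)=\min\{q:R_U(q)\ge\ell_\phi(q)\}\le p^-(\phi).
\]
Then $R_U\le\ell_\phi$ on $[0,s(\phi)]$, with equality at $s(\phi)$. The function $c$ is continuous, limits of maximizers are maximizers, and $p^+(\phi')\le p^-(\phi)$ for $\phi'>\phi$. Consequently $p^-(\phi')$ tends to $p^-(\phi)$ as $\phi'\downarrow\phi$, and to $p^+(\phi)$ as $\phi'\uparrow\phi$.

Let $Z=\{\phi\ge0:\Psi_{p^-(\phi)}(s(\phi))\ge1\}$. In the high regime $0\notin Z$. All large $\phi$ belong to $Z$, because $p^-(\phi)\le r_L/\phi$ and $\Psi_p\ge\lambda/\eta(p)$. Fix $\phi=\inf Z$, and write $\ell=\ell_\phi$ and $p^\pm=p^\pm(\phi)$.

First take $\phi_j\in Z$ with $\phi_j\to\phi$ and $s(\phi_j)\to s'$. Then $R_U(s')=\ell(s')$, so $s'\ge s(\phi)$. By Lemma~\ref{lem:ode},
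\[
\Psi_{p^-}(s(\phi))\ge\Psi_{p^-}(s')\ge1 .
\]
Thus $\phi\in Z$. In particular $\phi>0$, and so $p^+\le p_0$.

Next take $\phi_j\uparrow\phi$ with $\phi_j<\phi$ and $s(\phi_j)\to s''$. In the limit, $R_U\le\ell$ on $[0,s'']$ with equality at $s''$. Moreover $s(\phi)\le s''\le p^+$ and $\Psi_{p^+}(s'')\le1$. By concavity, $R_U=\ell$ on $[s(\phi),s'']$.

If $\Psi_{p^+}(s(\phi))\le1$, take $s=s(\phi)$. Otherwise choose $s\in(s(\phi),s'']$ with $\Psi_{p^+}(s)=1$, and replace $p^-$ by $p^+$. In both cases $s>0$, because $\Psi_{p^+}(s)$ is finite, and all the stated properties hold.
\end{proof}

\section{Proofs for Section~\ref{sec:neg}}\label{app:neg}

The following lemma lets us argue with a single mechanism.

\begin{lemma}\label{lem:compact}
Suppose values lie in $[0,b]$. Let $\nu$ be Lebesgue measure on $[0,b]$ plus finitely many atoms. There is a mechanism $m$ with $\Reg_\lambda(m,F)\le\Vu$ for every $F\in\cF$ that is absolutely continuous with respect to $\nu$.
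\end{lemma}

\begin{proof}
Take mechanisms whose worst-case $\lambda$-regrets tend to $\Vu$. Their allocation rules are bounded in $L^2(\nu^n)$. By weak compactness and Mazur's lemma, a sequence of convex combinations of tails of this sequence converges $\nu^n$-almost everywhere. The worst-case $\lambda$-regrets of these combinations also tend to $\Vu$. Their coordinatewise limit inferior is measurable, monotone and feasible, so \eqref{eq:pay} makes it a mechanism $m$. By Fubini's theorem, the payments converge boundedly and $\nu^n$-almost everywhere to those of $m$. Hence the revenues converge for each $F$ in the statement.
\end{proof}

If $\Vu=\Vl$, this mechanism must earn $\OPT(F)$ at every such $F$ that attains $\Vl$.

\subsection{Proof of Theorem~\ref{thm:neg}(a) and of the Claim on the Ratio}

\paragraph{Step 1: an environment with a tie.}
Let $n=2k$. Let $W_1$ correspond to one slot of size $1$, and let $W_0$ correspond to $k$ slots of size $1/k$. For $\alpha\in[0,1]$, the function $W_\alpha=\alpha W_1+(1-\alpha)W_0$ comes from a position auction with $W_\alpha(1)=1$ and $W_\alpha'(1)=0$. With $g$ as in \eqref{eq:g} for $W_\alpha$, put
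\[
\zeta_\alpha(t)=\frac{g(t)-g(1)}{1-t},\qquad \zeta_\alpha(1)=0 .
\]
This function is affine in $\alpha$ and jointly continuous in $(\alpha,\lambda,t)$. It is nonnegative for $\lambda\le1$, and $\zeta_\alpha(0)=1-\lambda$.

First let $\lambda=1$. Then $\zeta_\alpha(t)\ge\frac12(W_\alpha(2t)-W_\alpha(t))$ for $t\le1/2$. As $n\to\infty$, this bound tends to $\frac12(e^{-1}-e^{-2})>0.11$ for $(\alpha,t)=(1,1/n)$, and to $1/4$ for $(\alpha,t)=(0,1/4)$. Moreover
\[
\zeta_1(t)\le(1-t)^{n-1},\qquad \zeta_0(t)\le\frac{2t\log(1/t)}{1-t},
\]
where the second bound uses $W_0'\le2$. Fix a large $n$ and put $\sigma=n^{-1/2}$. Then
\[
\max\zeta_\alpha>0.05\ \text{ for all }\alpha,\qquad \zeta_1<0.01\ \text{ on }[\sigma,1],\qquad \zeta_0<0.01\ \text{ on }[0,\sigma].
\]
By continuity these inequalities persist for $\lambda$ in an interval $[\lambda_0,1]$ with $\lambda_0<1$. There is also $\bar t<1$ such that all maximizers of $\zeta_\alpha$ lie in $(0,\bar t\,]$, for all $\alpha$ and all such $\lambda$.

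Fix $\lambda\in[\lambda_0,1]$. The set of $\alpha$ with a maximizer in $[0,\sigma]$ is closed and contains $1$. The set with a maximizer in $[\sigma,1]$ is closed and contains $0$. These sets cover $[0,1]$, so they intersect. The point $\sigma$ is never a maximizer. We can therefore fix $\alpha$ such that $\zeta_\alpha$ attains its maximum $\zeta^*>0.05$ at two points $0<t_1<t_2\le\bar t$.

\paragraph{Step 2: a continuum of worst cases.}
Let $a\in(\bar t,1)$. For $F$ on $[a,1]$, we can write $\bar R_F(q)=\int\min(q,t)\,d\mu(t)$, where $\mu$ is a probability measure on $[0,1]$ with mean at least $a$. By (M1) and $R_F\le\bar R_F$,
\[
\lambda\FB(F)-\OPT(F)\le\int g\,d\mu\le g(1)+\zeta^*(1-a).
\]
Equality holds for the distribution $F_\mu$ with revenue curve
\[
\mu_1\min(q,t_1)+\mu_2\min(q,t_2)+\mu_3q ,
\]
whenever the weights are positive, sum to one, and satisfy $\mu_1(1-t_1)+\mu_2(1-t_2)=1-a$. Since $a>t_2$, such weights exist for every $\mu_1\in(0,(1-a)/(1-t_1))$. Thus $\Vl=\lambda-1+\zeta^*(1-a)$, and every $F_\mu$ attains it.

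Each $F_\mu$ has a positive density on $[a,1)$ and an atom at $1$. Its virtual value is
\[
\mu_3\one\{v\ge a\}+\mu_2\one\{v\ge z_\mu\}+\mu_1\one\{v\ge1\},\qquad z_\mu=1-\mu_1(1-t_1/t_2).
\]
As $\mu_1$ varies, $z_\mu$ covers an open interval $J\subset(a,1)$.

\paragraph{Step 3: a profitable deviation.}
Suppose $\Vu=\Vl$, and take $m$ from Lemma~\ref{lem:compact} with an atom of $\nu$ at $1$. Then $m$ earns $\OPT(F_\mu)$ for every $\mu$. By (M2), this forces zero expected utility at the value $a$, and
\begin{equation}\label{eq:eff}
\sum_{i:\,v_i\ge z}x_i(\mathbf v)=\rho(\{i:v_i\ge z\})\quad\text{almost surely}
\end{equation}
for $z\in\{a,z_\mu,1\}$. All the $F_\mu$ have the same null sets, so \eqref{eq:eff} holds for every $z\in J\cup\{a,1\}$.

Fix $\mu$, and write $q_\mu$ for $q_{F_\mu}$. Let $\psi$ be smooth with compact support in $J\setminus\{z_\mu\}$. For small $|\delta|$, the function $q_\mu+\delta\psi$ is the tail of a distribution $\tilde F$ with the same null sets. Its virtual value differs from that of $F_\mu$ by a smooth function with compact support in $J$. It is therefore a signed mixture of the indicators $\one\{v\ge z\}$ with $z\in J\cup\{a,1\}$. By (M2) and \eqref{eq:eff}, $m$ earns the same revenue as $\AUC(a,\emptyset)$ under both $\tilde F$ and $F_\mu$. Proposition~\ref{prop:rev} gives
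\[
\Reg_\lambda(m,\tilde F)-\Reg_\lambda(m,F_\mu)=\int_J\big[h(q_\mu+\delta\psi)-h(q_\mu)\big]\,dv,\qquad h=\lambda W-T .
\]
The polynomial $h'$ is not zero, since $h'(0)=\lambda y(0)>0$, and $q_\mu$ is strictly decreasing on $J$. We can thus choose $\psi$ and $\delta$ to make the difference positive. This contradicts $\Reg_\lambda(m,\tilde F)\le\Vu=\Reg_\lambda(m,F_\mu)$. Taking $\lambda=1$ proves (a).

For the ratio, take $\lambda\in[\lambda_0,1)$ with $20(1-\lambda)<1-\bar t$, and set $a=1-(1-\lambda)/\zeta^*>\bar t$. Then $\Vl=0<\Vu$. The first relation says that $\inf_F\OPT(F)/\FB(F)=\lambda$. Since $\FB\le1$, the second implies that no mechanism guarantees a ratio above $\lambda-\Vu$. \qed

\subsection{Proof of Theorem~\ref{thm:neg}(b)}

Here $y(q)=2(1-q)$. Put $r=1/4$. For small $\varepsilon$, choose $s\in(0,\varepsilon)$ such that
\begin{equation}\label{eq:s}
\int_S\frac{y(t)}{t}\,dt=y(s),\qquad S=[s,\varepsilon]\cup[r,1].
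\end{equation}
With $\beta=\log(\varepsilon/s)$, this equation reads $\beta=7/4-\log4+\varepsilon-2s$. It has a solution by the intermediate value theorem, and $\beta\to7/4-\log4<0.37$ as $\varepsilon\to0$. Set $b=r/s$ and $u=r/\varepsilon$, so that $b=ue^\beta=O(1/\varepsilon)$.

\paragraph{Step 1: a worst case for the informed seller.}
The curve $R_U$ equals $bq$ on $[0,\varepsilon]$ and $q$ on $(\varepsilon,1]$. Let $F^*$ have revenue curve $\min(R_U,r)$. Its tail is $r/v$ on $[r,1]\cup[u,b]$ and $\varepsilon$ on $(1,u]$. It has an atom of mass $r-\varepsilon$ at $1$ and an atom of mass $s$ at $b$. Its mean is at most $1$, and $\OPT(F^*)=bW(s)=r(2-s)$.

Let $X=y$ on $[0,s]$, and let $X(q)=\int_{S\cap[q,1]}y(t)t^{-1}dt$ for $q\ge s$. By \eqref{eq:s}, $X$ is continuous and nonincreasing, with $X(1)=0$. Also $X\le y$. On $[s,\varepsilon]$ this holds because $X'\le-2=y'$. On $[r,1]$ it is the inequality $\log(1/q)\le2(1-q)$, which holds at both endpoints and hence throughout by convexity. On $[\varepsilon,r]$ the function $X$ is constant and $y$ is decreasing. For $F\in\cF$, (M1) now gives
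\[
\OPT(F)\ge\int_0^1\bar R_F'X\,dq=\int_0^1\bar R_F\,(-X')\,dq\ge\int_0^1R_F\,(-X')\,dq,
\]
with equality at $F^*$. Therefore
\[
\FB(F)-\OPT(F)\le\int_0^1R_F(q)\Big(\frac{y(q)}{q}+X'(q)\Big)\,dq .
\]
The weight in parentheses vanishes on $S$. Off $S$ it is nonnegative, and there $R_{F^*}=R_U$. Thus $F^*$ attains $\Vl$.

\paragraph{Step 2: what optimality against $F^*$ requires.}
Suppose $\Vu=\Vl$. Take $m$ from Lemma~\ref{lem:compact} with atoms of $\nu$ at $1$, $u-1$ and $b$, and average it over the two orderings of the buyers. Write $x(v,w)$ and $\pi(v,w)$ for the allocation and payment of a buyer who bids $v$ against a rival who bids $w$. Then $0\le\pi(v,w)\le v$ and $x(v,v)\le1/2$. Integrating \eqref{eq:pay} gives
\[
\int\pi(v,w)\,dF^*(v)=r\,x(b,w)-\varepsilon\int_1^u\big(x(t,w)-x(1,w)\big)\,dt-\int_0^rx(t,w)\,dt .
\]
The revenue is thus at most $2r\int x(b,w)\,dF^*(w)\le r(2-s)$, and equality must hold. So for $F^*$-almost every $w$, the allocation $x(\cdot,w)$ is constant on $[1,u)$, and $x(b,w)=1$ if $w<b$. This includes the atom $w=1$. It follows that
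\begin{equation}\label{eq:b1}
\pi(u-1,w)=\pi(1,w)\le1\quad\text{for $F^*$-almost every }w .
\end{equation}

Let $F_h$ be the restriction of the measure $F^*$ to $[u,b]$. It has mass $\varepsilon$, and $\int v\,dF_h=r(1+\beta)$. Put $\tilde x(v)=x(v,1)-x(1,1)$. For $v\ge u$ we have $\pi(v,1)\ge v\tilde x(v)-\int_u^v\tilde x(t)\,dt$. Integrating against $F_h$ gives
\begin{equation}\label{eq:b2}
\int\pi(v,1)\,dF_h(v)\ge r\,\tilde x(b)\ge r/2 .
\end{equation}

\paragraph{Step 3: a profitable deviation.}
For signed measures $\mu$ and $\mu'$, define the symmetric bilinear form
\[
B(\mu,\mu')=\iint\big[\max(v,w)-\pi(v,w)-\pi(w,v)\big]\,d\mu(v)\,d\mu'(w).
\]
The integrand lies in $[0,\max(v,w)]$. The regret at $F$ is $B(F,F)$, and $F^*$ maximizes it among the distributions in $\cF$ that are absolutely continuous with respect to $\nu$. Consider the directions
\[
D_1=(1-\varepsilon)\delta_1-(F^*-F_h),\qquad D_2=\varepsilon\delta_{u-1}-F_h .
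\]
For $\theta_1,\theta_2\in[0,1]$, the measure $F^*+\theta_1D_1+\theta_2D_2$ is such a distribution. Small negative $\theta_1$ is also allowed, because $F^*$ has an atom at $1$. Hence
\[
B(D_1,F^*)=0,\qquad B(D_2,F^*)\le0 .
\]

Let $\hat F_h$ be the restriction of $F_h$ to $[u,u+1]$, rescaled to mass $\varepsilon$. The direction $\hat F_h-F_h$ is allowed with either sign. Since the mean of $F^*$ is at most $1$,
\[
B(F_h,F^*)=B(\hat F_h,F^*)\le\varepsilon(u+2).
\]
By \eqref{eq:b1}, $B(\varepsilon\delta_{u-1},F^*)\ge\varepsilon(u-3)$. Hence $B(D_2,F^*)\ge-5\varepsilon$. Next, \eqref{eq:b1} and \eqref{eq:b2} give
\[
B(D_2,\delta_1)\ge\varepsilon(u-3)-r(1+\beta)+r/2=r(1/2-\beta)-3\varepsilon .
\]
Both $B(D_2,D_2)$ and $B(D_2,F_h)$ are $O(\varepsilon^2b)=O(\varepsilon)$. Therefore
\[
B(D_2,D_1)=(1-\varepsilon)B(D_2,\delta_1)-B(D_2,F^*)+B(D_2,F_h)\ge r(1/2-\beta)-O(\varepsilon).
\]
Also $B(D_1,D_1)\ge-2$, because $D_1$ is a difference of two measures of mass at most one on $[0,1]$. All implied constants are absolute. For $F=F^*+\theta D_1+D_2$, we conclude that
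\[
B(F,F)-B(F^*,F^*)\ge2\theta\,r(1/2-\beta)-2\theta^2-O(\varepsilon).
\]
For small $\varepsilon$ we have $r(1/2-\beta)>0.03$. With $\theta=0.01$, the right side is then at least $0.0004-O(\varepsilon)>0$. This contradicts the maximality of $F^*$. \qed

\end{document}
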